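\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\spn}{span}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\by}{\mathbf{y}}

\title{Bordering of Orthogonal Matrices and the Proportion of Graphs with Two Distinct Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic case of the inverse eigenvalue problem for graphs asks which graphs allow a symmetric matrix with only two distinct eigenvalues. We prove that most graphs do. The proportion of graphs of order $n$ that allow such a matrix with the strong spectral property tends to $\Phi(1/\sqrt2)=0.7602\ldots$, where $\Phi$ is the standard normal distribution function. Moreover, for almost every graph, either the graph or its complement allows two distinct eigenvalues. The proof builds an orthogonal matrix by repeated bordering, and attains the necessary number of edges to within $o(n)$.
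\end{abstract}

\section{Introduction}

For a simple graph $G$ on $n$ vertices, $S(G)$ is the set of real symmetric $n\times n$ matrices whose nonzero off-diagonal entries occur exactly at the edges of $G$. The least number of distinct eigenvalues of a matrix in $S(G)$ is denoted by $q(G)$. We write $e(G)$ for the number of edges and $\overline G$ for the complement. If $G$ has an edge, then $q(G)=2$ precisely when $S(G)$ contains an orthogonal matrix.

The systematic study of graphs with $q(G)=2$ began in \cite{Ahmadi}. They include the joins of two connected graphs of equal order \cite{MS}, a result extended by Abiad et al.\ \cite{Abiad} to the bound
\[q(G\vee H)\le\left\lceil\frac{|G|+|H|}{\min\{|G|,|H|\}+1}\right\rceil\]
for connected graphs that are not both $K_1$. They also include the graphs with $e(\overline G)\le\lfloor n/2\rfloor-1$ \cite{BFF} and many graphs with bipartite complement \cite{LOS}. Each of these families contains a vanishing proportion of all graphs. For typical graphs the minimum rank has been estimated \cite{HHMS}, but we know of no earlier result giving $q(G)=2$ for a positive proportion of graphs.

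A matrix $A\in S(G)$ has the \emph{strong spectral property} (SSP) if it commutes with no nonzero symmetric matrix supported on the nonedges of $G$. By \cite[Corollary~29]{SSP}, the multiplicities $m_i$ of such a matrix satisfy $e(G)\ge\sum_i\binom{m_i}2$. For two eigenvalues this gives
\begin{equation}\label{eq:count}
e(\overline G)\le m_1m_2\le n^2/4 .
\end{equation}
A random graph has $n^2/4-n/4$ nonedges on average, with standard deviation about $n/\sqrt8$. Typical graphs therefore lie on the boundary of \eqref{eq:count}. Our goal is to show that for almost all graphs \eqref{eq:count} is also sufficient, up to $o(n)$ edges (Theorem~\ref{thm:main}). It follows that
\[\liminf_{n\to\infty}\ 2^{-\binom n2}\,\bigl|\{G\text{ on }\{1,\dots,n\}:q(G)=2\}\bigr|\ \ge\ \Phi(1/\sqrt2)>0.76,\]
and that $\min\{q(G),q(\overline G)\}=2$ for almost every graph (Corollary~\ref{cor:main}).

As in \cite{Abiad}, we border a matrix repeatedly and keep track of the zeros of its eigenvectors. We also allow each bordering to perturb the old entries. For one vertex this is the idea of the Augmentation Lemma of \cite{minors}, and it resembles the construction of orthogonal representations in \cite{LSS}. Three probabilistic ideas are adapted from elsewhere: following an exponential weight of a nullity as vertices are exposed \cite{CTV}, using minimum distance to control random erasures \cite{TZ}, and selecting samples by uniform labels, as in the method of soft local times \cite{PT}. The analogous edge count for the rigidity of random graphs is studied in \cite{PP}.

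In Section~\ref{sec:border} we develop the bordering operations, including one that adds a block of vertices with almost no surplus edges. In Section~\ref{sec:patterns} we show that they can be iterated for most neighbourhoods. Section~\ref{sec:random} explains how to select vertices of the required degrees, and Section~\ref{sec:main} contains the main theorem. Section~\ref{sec:limits} records what remains open.

\section{Bordering}\label{sec:border}

Fix a graph $G$ and a set $U$ of $s$ vertices. A symmetric orthogonal matrix $A$ indexed by $U$ is \emph{regular} if it vanishes on the nonedges of $G[U]$ and commutes with no nonzero symmetric matrix supported on them. The normal space of the isospectral manifold of $A$ consists of the symmetric matrices commuting with $A$. Hence the second condition says that the nonedge entries have independent differentials on this manifold. A regular matrix with no zero entry at an edge lies in $S(G[U])$ and has the SSP.

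Let $E_+$ and $E_-$ be the eigenspaces of $A$ for $1$ and $-1$, of dimensions $a$ and $b$. For $X\subseteq U$, let $\nu_\pm(X)$ be the dimension of the space of vectors in $E_\pm$ supported in $X$. Let $f_w$ be the orthogonal projection of the unit vector $e_w$ on $E_-$, and put
\[f_X=(f_w)_{w\in X},\qquad Z(X)=\{z\in E_-:z|_X=0\}=E_-\cap f_X^\perp .\]
The \emph{nullity} of a list of vectors is its length minus its rank. Then
\begin{equation}\label{eq:dual}
\nu_+(X)=\nul(f_X),\qquad \nu_-(U\setminus X)=\dim Z(X)=b-|X|+\nu_+(X).
\end{equation}
Every definition and statement has a counterpart with the signs exchanged, obtained from $-A$. Primes refer to the matrix after a bordering.

Let $B$ be a set of new vertices. Give each $v\in B$ a sign $\sigma_v$, and let $X_v$ be its set of non-neighbours in $U$. A \emph{seed} consists of vectors $y_v\in E_{-\sigma_v}$ vanishing on $X_v$, and numbers $d_{uv}=d_{vu}$ $(u,v\in B)$ that are zero unless $u$ and $v$ are adjacent and have opposite signs.

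\begin{lemma}\label{lem:border}
Let $A$ be regular and $\nu_{\sigma_v}(X_v)=0$ for all $v\in B$. Suppose that a seed satisfies
\begin{equation}\label{eq:seed}
y_u^Ty_v+\sum_{w\in B}d_{uw}d_{vw}=0\quad\text{for all nonadjacent $u\ne v$ in $B$ with $\sigma_u=\sigma_v$},
\end{equation}
and that these equations have independent differentials there, on the space of seeds. Then for small $t>0$ there is a regular matrix $A'$ on $U\cup B$, tending to $A\oplus\diag(\sigma_v)$ as $t\to0$, with $A'_{wv}=2ty_v(w)+o(t)$ for $w\in U$ and $v\in B$. For $X'\subseteq U\cup B$, the number $\nu'_+(X')$ is at most the nullity of the vectors indexed by $X'$ among
\begin{equation}\label{eq:limit}
f_w\ \ (w\in U),\qquad e_v\ \ (\sigma_v=-),\qquad y_v+\sum_wd_{vw}e_w\ \ (\sigma_v=+).
\end{equation}
\end{lemma}

\begin{proof}
Let $A_0=A\oplus\diag(\sigma_v)$, with eigenprojections $P_\pm$. For $K=P_-KP_+$ put
\begin{equation}\label{eq:exp}
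A(K)=e^{K-K^T}A_0e^{K^T-K}=A_0+2(K+K^T)+2(KK^T-K^TK)+O(\|K\|^3).
\end{equation}
The blocks of $K$ are a map $K_0:E_+\to E_-$, vectors $y_v\in E_{-\sigma_v}$, and numbers $d_{uv}$ for pairs of opposite signs. Divide each nonedge entry of $A(tK)$ by $t^2$ if it joins two vertices of $B$ of equal sign, and by $t$ otherwise. The resulting functions are analytic at $t=0$.

At $t=0$ the functions of the second kind are linear in $K$. They are independent, by the regularity of $A$ and the conditions $\nu_{\sigma_v}(X_v)=0$, and they vanish at every seed if we take $K_0=0$. The functions of the first kind are nonzero multiples of the left sides of \eqref{eq:seed}. So the whole system has full rank at the given seed. The implicit function theorem gives solutions $K(t)$ tending to the seed at which the rank is still full. Thus $A'=A(tK(t))$ is regular, and its entries are given by \eqref{eq:exp}.

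Up to an orthogonal transformation, the new vectors $f'_w$ are $P_-e_w-tK(t)e_w+O(t^2)$. Divide those indexed by positive vertices of $B$ by $-t$. The limits are \eqref{eq:limit}, and nullity cannot increase under a small perturbation.
\end{proof}

For a single positive vertex $u$ with vector $y$, there are no equations \eqref{eq:seed}, and
\begin{equation}\label{eq:one}
\nu'_+(X)\le\nu_+(X),\qquad\nu'_+(X\cup\{u\})\le\nul(f_X,y).
\end{equation}
By \eqref{eq:dual}, both $\nu'_-(Y\cup\{u\})$ and $\nu'_-(Y)$ are at most $\nu_-(Y)$ for $Y\subseteq U$, and
\begin{equation}\label{eq:cure}
\nu'_-(Y)<\nu_-(Y)\quad\text{if $y^Tz\ne0$ for some $z\in E_-$ supported in $Y$.}
\end{equation}
We always choose $y\in Z(X_u)$ \emph{generically}, that is, outside finitely many proper algebraic subsets determined by the context.

The length of $y$ is a free parameter, and it costs one edge. To save these edges we use a graph $\Gamma_h$, called a \emph{block}. Its negative vertices are $h$ pairwise nonadjacent \emph{hubs} $1,\dots,h$. Its positive vertices are:
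\begin{itemize}
\item two \emph{anchors} $v_1,v_2$, adjacent to all hubs;
\item for each hub, $\lceil4\log h\rceil$ \emph{attendants}, adjacent to that hub and to no other hub;
\item for $i<j$, a \emph{link} $u_{ij}$, adjacent to $i$ and $j$ and to no other hub.
\end{itemize}
The positive vertices are pairwise adjacent, except that no link is adjacent to an anchor. We list the vertices in the order hubs, anchors, attendants, links.

\begin{lemma}\label{lem:block}
Let $G[B]=\Gamma_h$. Let $y_v\in E_{-\sigma_v}$ vanish on $X_v$, and suppose that $y_u^Ty_{v_2}\neq0$ for every link $u$. Then \eqref{eq:seed} holds, with independent differentials, at a seed whose vectors are $r_vy_v$ with all $r_v\ne0$. The parameters of the attendants may be changed arbitrarily.
\end{lemma}

\begin{proof}
Attendants occur in no equation. Put $d_{v_1i}=1$, $d_{v_2i}=i$ and $r_{v_2}=1$, and for the moment put $r_{v_1}=r_1=\dots=r_h=0$. The system splits into three equations for each link $u=u_{ij}$:
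\[d_{ui}+d_{uj}=0,\qquad id_{ui}+jd_{uj}+r_u\,y_u^Ty_{v_2}=0,\qquad 1+ij+d_{ui}d_{uj}=0 .\]
They have a solution with $d_{ui}=-d_{uj}=\sqrt{1+ij}$ and $r_u\neq0$. The Jacobian determinant in these three variables is $\pm2\sqrt{1+ij}\,y_u^Ty_{v_2}\ne0$. Hence the solution persists when $r_{v_1},r_1,\dots,r_h$ are small and nonzero.
\end{proof}

\section{Patterns and eigenvectors}\label{sec:patterns}

In this section $s$ is large and $|a-b|\le s/50$. A \emph{random set of slack $j$}, where $0\le j\le s/50$, is a uniformly random subset of $U$ of size $b-j$. This size lies between $0.47s$ and $0.51s$. A vector in $E_-$ is \emph{$m$-thin} if it is a linear combination of at most $m$ of the $f_w$.

\begin{lemma}\label{lem:thin}
For $0<\beta\le1/4$ there is $\alpha=\alpha(\beta)\in(0,\beta/10]$, nondecreasing in $\beta$, with the following property. Let $W\subseteq E_-$ be a subspace of dimension at most $\alpha s$, and let $X$ be a random set of slack $j$. With probability at least $1-e^{-\alpha s}$, no vector of $Z(X)$ with at least $\beta s$ nonzero entries is the sum of a vector in $W$ and an $\alpha s$-thin vector.
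\end{lemma}

\begin{proof}
Fix $Y\subseteq U$ of size $\lfloor\alpha s\rfloor$. Reveal $X$ one element at a time, and consider the subspace of $W+\spn f_Y$ vanishing on the revealed elements. While it contains a vector with at least $\beta s$ nonzero entries, each element lowers its dimension with probability at least $\beta$. The initial dimension is at most $\beta s/5$. By Chernoff's bound, such a vector survives with probability at most $e^{-\beta s/20}$. Sum over $Y$, taking $\alpha$ small.
\end{proof}

Put $\alpha_0=\alpha(1/4)$. Fix a constant $0<c\le\alpha_0$, on which implied constants may depend, and put
\[\alpha=\alpha(c),\qquad\lambda=e^\alpha,\qquad\vartheta=1-c(1-1/\lambda)\in[1-\alpha,1),\qquad\gamma=0.4(1-\vartheta).\]
Let $\omega(0)=0$ and $\omega(k)=\lambda^k$ for $k\ge1$. A list $\by$ of vectors in $E_-$ is \emph{free} if no nontrivial combination of its members is $\alpha_0s$-thin. For a random set $X$ of slack $j+|\by|$, define
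\[\Psi_j(\by)=\bE\,\omega\bigl(\nul(f_X,\by)\bigr),\qquad\Psi=\Psi_0(\emptyset).\]
By \eqref{eq:dual}, $\Psi$ is the same for $A$ and $-A$. We call $A$ \emph{good} if it is regular, $|a-b|\le s/50$, $\Psi\le3$, and every eigenvector has more than $cs$ nonzero entries. Finally, let $\pi_j$ be the largest probability that $z\in\spn f_X$, for a random set $X$ of slack $j$, over all $z\in E_-$ that are not $\alpha s$-thin.

\begin{lemma}\label{lem:est}
Let $A$ be good and $\by$ free.
\begin{enumerate}
\item $\Psi_{j+1}(\by)\le\vartheta\Psi_j(\by)$.
\item For $j\ge1$ we have $\pi_j\le4\vartheta^{\lfloor j/2\rfloor}$ and $\pi_1\le\pi_j+j\sqrt{\Psi+3/s}$. At slack $j$, any given nonzero $z\in E_-$ lies in $\spn f_X$ with probability at most $0.51+4\vartheta^{\lfloor j/2\rfloor}$.
\item There is a function $F\ge0$ with $\Psi_0(\by,y)\le\vartheta\Psi_0(\by)+F(\by,y)$ for all $y\in E_-$. If $y$ is generic in $Z(Y)$, for a random set $Y$ of slack $j\ge1$, then
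\[\bE F(\by,y)\le\lambda\pi_j\bigl(1+\Psi_0(\by)\bigr)+e^{-\alpha s/3}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every dependency of $(f_X,\by)$ involves more than $cs$ elements of $X$. So deleting a random element of $X$ lowers a positive nullity with probability at least $c$.

(2) Obtain $X$ by deleting random elements from a random set $X'$ of slack $\lfloor j/2\rfloor$. By (1), $f_{X'}$ is dependent with probability at most $3\vartheta^{\lfloor j/2\rfloor}$. Otherwise $z$ has at most one expression in $f_{X'}$. If this has more than $\alpha s$ terms, it survives the deletion with probability at most $(1-\alpha)^{\lfloor j/2\rfloor}$. This bounds $\pi_j$. A nonzero $z$ has at most one expression with at most $\alpha s$ terms, since the difference of two would be an eigenvector with at most $cs$ nonzero entries. The set $X$ contains its support with probability at most $0.51$, which gives the last claim.

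To bound $\pi_1$, enlarge $X$ one element at a time from slack $j$ to slack $1$. Suppose $z\notin\spn f_X$, and let $\rho$ be the proportion of the remaining elements $w$ with $z\in\spn(f_X,f_w)$; put $\rho=0$ if $z\in\spn f_X$. Adding any two such elements to $X$ creates a dependency. Hence $\bE\rho^2\le\Psi+3/s$. Sum the resulting bound for $\bE\rho$ over the steps.

(3) For a random set $X$ of slack $|\by|+1$, let $F(\by,y)$ be the expectation of $\lambda^{1+\nul(f_X,\by)}$ on the event $y\in\spn(f_X,\by)$. The first inequality follows from (1). For each $X$ choose a nonzero $z\in E_-$ orthogonal to $f_X$ and $\by$. It lies in $Z(X)$ and has more than $cs$ nonzero entries. By Lemma~\ref{lem:thin}, the sets $X$ for which $z$ is $\alpha s$-thin contribute at most $\lambda^be^{-\alpha s}\le e^{-\alpha s/3}$. For any other $X$, if a generic vector of $Z(Y)$ lies in $\spn(f_X,\by)$, then $z\perp Z(Y)$. Thus $z\in\spn f_Y$, which has probability at most $\pi_j$.
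\end{proof}

Each bordering that we use will satisfy
\begin{equation}\label{eq:keep}
\nu'_\pm(X')\le\nu_\pm(X'\cap U)\qquad\text{whenever }|X'|\le\alpha_0s .
\end{equation}

\begin{proposition}\label{prop:one}
Let $A$ be good and $0<\eta\le1$. Let $X_u$ be a random set of slack $j\ge1$, and $y$ generic in $Z(X_u)$. With probability $1-O(\vartheta^{j/2}/\eta)$, bordering by the positive vertex $u$ gives a regular matrix satisfying \eqref{eq:keep} and
\[\Psi'\le(1-\gamma)\Psi+\eta .\]
With probability $1-O(s\vartheta^j)$, the vector $y$ has no zero entry outside $X_u$.
\end{proposition}

\begin{proof}
We have $\nu_+(X_u)=0$ except with probability $3\vartheta^j$. If $(f_{X_u},f_w)$ is independent, then $y(w)\ne0$. The expected proportion of other $w\notin X_u$ is at most $\vartheta^{j-1}\Psi$. This proves the last claim, and shows that $y$ has at least $s/4$ nonzero entries except with probability $3\vartheta^{j-1}\Psi$. By Lemma~\ref{lem:thin}, $y$ is then not $\alpha_0s$-thin, except with probability $e^{-\alpha_0s}\le\vartheta^{j/2}$. Now \eqref{eq:one} and the remark following it give \eqref{eq:keep}.

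A random $b$-subset of $U\cup\{u\}$ contains $u$ with probability $\rho=b/(s+1)\ge0.4$. By \eqref{eq:one},
\[\Psi'\le(1-\rho)\Psi+\rho\Psi_0(y)\le(1-\gamma)\Psi+F(\emptyset,y).\]
Since $\bE F(\emptyset,y)=O(\vartheta^{j/2})$, Markov's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:block}
Let $A$ be good, $\Psi\le1/3$, and $G[B]=\Gamma_h$, where $h$ is large and $h\le s^{1/4}$. Suppose the sets $X_v$ are chosen in order, each of slack $1$ for the sign $\sigma_v$. At each step we can forbid a proportion $O\bigl(h^2(\Psi+\pi_1+e^{-\alpha s/3})\bigr)$ of the sets, depending only on $A$ and the earlier choices, so that the following holds. If no forbidden set is chosen, then there is a regular matrix on $U\cup B$ satisfying \eqref{eq:keep} and $\Psi'\le3$.
\end{proposition}

\begin{proof}
Forbid $X_v$ if $\nu_{\sigma_v}(X_v)>0$. Otherwise $y_v\ne0$ is determined up to a scalar. Forbid $X_v$ also if $y_v$ and the earlier vectors of the same sign do not form a free list, or if $v$ is a link and $y_v^Ty_{v_2}=0$. For freeness, argue as in the previous proof, with $W$ spanned by the earlier vectors. The last condition means $y_{v_2}\in\spn f_{X_v}$. So far the forbidden proportion is $O(\Psi+\pi_1+e^{-\alpha_0s})$.

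Apply Lemmas~\ref{lem:block} and~\ref{lem:border} with generic parameters for the attendants. By freeness, a dependency among at most $\alpha_0s$ of the vectors \eqref{eq:limit} involves no vertex of $B$. The same holds with the signs exchanged, which proves \eqref{eq:keep}.

Let $X'$ be a random $(b+h)$-subset of $U\cup B$, and put $J=X'\cap B$. For each hub outside $J$, select one of its attendants in $J$ if there is one. Let $D$ count the hubs outside $J$ for which there is none. Any $k$ given vertices avoid $X'$ with probability at most $0.6^k$, so
\[\bE\lambda^D\le\bigl(1+(\lambda-1)h^{-2}\bigr)^h\le3/2.\]
Let $\by_J$ list the vectors $y_v$ of the unselected positive vertices of $J$. Specializing $r_v$ to $0$ for the selected attendants cannot decrease the nullity in \eqref{eq:limit}, and it turns their vectors into multiples of the $e_i$ of their hubs. Hence $\nu'_+(X')\le\nul(f_{X'\cap U},\by_J)$. This list has $b+D$ members. Deleting $D$ random elements of $X'\cap U$ gives
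\[\Psi'\le\bE_J\bigl[\lambda^D(1+\Psi_0(\by_J))\bigr].\]
Let $H_i$ be the right side with $\by_J$ restricted to the first $i$ vertices of $B$. Then $H_0\le2$. By Lemma~\ref{lem:est}(3), $H_i-H_{i-1}$ is bounded by a nonnegative function of the $i$th set whose mean is at most $(\lambda\pi_1+e^{-\alpha s/3})H_{i-1}$. Forbid also the sets for which this function exceeds $1/|B|$. Then $H_i\le3$ for all $i$, and Markov's inequality bounds the forbidden proportion.
\end{proof}

\section{Selecting vertices in a random graph}\label{sec:random}

Let $G$ be a uniformly random graph on $n$ vertices. We \emph{place} its vertices in $U$ one at a time, each with a sign, so that $a$ and $b$ count the two signs. An edge is exposed at the latest when both its ends have been placed. We write whp for ``with probability $1-o(1)$'', and $\tilde O$ hides powers of $\log n$.

The \emph{row} of an unplaced vertex is its neighbourhood $N\subseteq U$, and its \emph{level} is $\ell=|N|-s/2$. Put $x=(a-b)/2$. If the vertex is placed with sign $\sigma$, its \emph{slack} is $\ell-\sigma x$, in agreement with Section~\ref{sec:patterns}. The sum $W$ of the slacks of the placed vertices is the \emph{waste}, and
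\begin{equation}\label{eq:waste}
e(G[U])=\binom a2+\binom b2+W=\frac{s^2}4-\frac s2+x^2+W .
\end{equation}

\subsection{Pools}

A \emph{pool} is a set of unplaced vertices whose rows, given the past, are independent with a common law $\mu/|\mu|$. Here $\mu$ is a measure on rows whose total mass $|\mu|$ is initially the size of the pool. When a vertex is placed, every row is extended by a fair coin.

To \emph{draw} from a set $\mathcal Q$ of rows of one level, give the vertices of the pool independent uniform labels in $[0,1]$. Take the vertex with the least label $r$ among those with row in $\mathcal Q$, and expose only this vertex, its row and $r$. The other vertices form a pool with measure $\mu-r\mu|_{\mathcal Q}$. If the pool had $k$ vertices, the removed mass $m=r\mu(\mathcal Q)$ exceeds a number $z\le\mu(\mathcal Q)$, or the draw fails, with probability $(1-z/|\mu|)^k$.

Thus, as long as the draws succeed, the removed masses can be coupled with the successive spacings of $k_0$ uniform points in $[0,k_0]$, where $k_0$ is the initial size. So whp every draw with $\mu(\mathcal Q)\ge\log^2n$ succeeds and has $m\le\log^2n$, and whenever $k$ vertices remain,
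\begin{equation}\label{eq:mass}
|\mu|=k+1+O(\sqrt{k+1}\,\log n),\qquad|\mu|\ge n^{-3}.
\end{equation}
We use a bounded number of pools, and assume these events for all of them.

Time is measured by $|U|$. The \emph{profile} $g_T(\ell)$ is the mass of the rows of level $\ell$ at time $T$. Let $p_\tau$ be the distribution of a sum of $\tau$ independent fair steps $\pm\frac12$. Then $p_\tau=O(\tau^{-1/2})$, and its consecutive values differ by $O(1/\tau)$. If mass $m_t$ is removed at level $\ell_t$ at time $t$, then
\begin{equation}\label{eq:heat}
g_T(\ell)=g^\circ_T(\ell)-\sum_{t<T}m_t\,p_{T-t}(\ell-\ell_t),
\end{equation}
where $g^\circ$ evolves \emph{freely}, that is, by convolution with $p_1$ at each step. Free evolution preserves symmetry, symmetric unimodality and Lipschitz bounds. Put $L=\log^3n$, and call a draw \emph{tight} if the vertex is placed with slack between $-L$ and $L$.

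\begin{lemma}\label{lem:sym}
Suppose that since the first draw from a pool, every placed vertex has come from it by a tight draw. Whp, at all times $T$ at which $g_T^\circ$ is symmetric and $O(1)$-Lipschitz, $g_T$ is $O(\log^3n)$-Lipschitz and $g_T(\ell)-g_T(-\ell)=O(\log^6n)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:heat}. Replacing $\ell_t$ by $\sigma_tx_t$ in \eqref{eq:heat} costs $O(L\log^3n)$. At time $t$ at least $T-t$ vertices remain, so by \eqref{eq:mass} the conditional mean of $m_t$ is $1+O(\log n/\sqrt{T-t})$. The squares of the coefficients sum to $O(\log n)$. By Azuma's inequality, replacing each $m_t$ by $1$ therefore costs $O(\log^4n)$, whp for all $T$ and $\ell$. It remains to bound
\[\sum_t\sigma_t\bigl(p_{T-t}(\ell-x_t)-p_{T-t}(-\ell-x_t)\bigr).\]
Let $P_\tau$ be the cumulative distribution function of $p_\tau$. Since $x_{t+1}=x_t+\sigma_t/2$,
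\[P_\tau(\ell-x_t)-P_{\tau-1}(\ell-x_{t+1})=\tfrac{\sigma_t}2p_{\tau-1}(\ell-x_t+\tfrac12)=\tfrac{\sigma_t}2p_\tau(\ell-x_t)+O(1/\tau).\]
With $\tau=T-t$ the left side telescopes, so the sum is $O(\log n)$.
\end{proof}

\subsection{Emptying a pool}

A \emph{round} of sign $\sigma$ is a sequence of $k\le L$ tight draws that increases $\sigma x$ by at least $k/3$. Fix a threshold $\theta$, start at $x=x_0$, and repeat the following decision.
\begin{quote}
If $g(x)\ge\theta$, perform a positive round. Otherwise perform a negative round if $x>x_0+L$, and stop if $x\le x_0+L$.
\end{quote}

\begin{lemma}\label{lem:empty}
Assume the hypotheses of Lemma~\ref{lem:sym}, with $g^\circ$ symmetric and $O(1)$-Lipschitz when the procedure starts. Let $x_0=O(L)$ and $\theta\ge\log^8n$. Suppose that at the start $\beta\hat g\le g\le\hat g$, where $0<\beta\le1$ and $\hat g$ is symmetric, unimodal and $O(1)$-Lipschitz. Then whp, as long as the draws succeed, $g\ge\theta/2$ within distance $L$ of $\pm x$ throughout every round. At the end, $x=O(L)$ and $0\le g\le2\theta/\beta$ everywhere. The same holds if $g$ is replaced throughout by $g-\beta'g^\circ$, where $0\le\beta'<1$.
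\end{lemma}

\begin{proof}
We use only \eqref{eq:heat} and Lemma~\ref{lem:sym}, so the last sentence needs no separate proof. Let $\hat g$ evolve freely and put $\Delta=\log^4n$. Within distance $\Delta$ of $\pm x$ we have $g=g(x)+O(\log^7n)$. The value $g(x)$ changes by $O(\log^6n)$ during a round.

Run a walk with steps $\pm\frac12$ backwards in time from $(\ell,T)$. By \eqref{eq:heat}, $g_T(\ell)$ is the expected value of $g$ at any stopping time, minus the expected mass removed at the points visited. Except with probability smaller than any power of $n$, the walk moves at most $\tau/4+\Delta/10$ in any $\tau$ consecutive steps. In $\tau$ steps belonging to rounds of one sign, $x$ moves at least $\tau/3-O(L)$. Mass is removed only within distance $L$ of $\pm x$.

We first claim that at the start of each positive round,
\begin{equation}\label{eq:inside}
g(\ell)\ge\theta-O(\log^7n)\qquad\text{for }|\ell|\le x+\Delta.
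\end{equation}
Only $|\ell|<x-\Delta$ needs proof. Stop the walk at the first start of a positive round at which it is not in this range. Going backwards from one such start to the preceding one, $x$ increases, except during one round. Hence the walk stays in $|\ell|<x-\Delta/2$ and meets no removed mass. As $x_0=O(L)$, it does stop, and it stops within $\Delta$ of $\pm x$. This proves \eqref{eq:inside}.

The first round is positive. From the point $x$ at the start of a negative round, run the walk back to the start of the last positive round. It arrives in the range of \eqref{eq:inside}, and meets removed mass only in its first $O(\Delta)$ steps. So again $g(x)\ge\theta-O(\log^7n)$. This proves the lower bound. In particular, removals leave $g$ nonnegative.

Call a decision time \emph{low} if $g(x)<\theta$. At the first low time, all previous rounds were positive. A walk from $x$ back to the start meets removed mass only in its first $O(\Delta)$ steps, so $\beta\hat g(x)\le\theta+O(\log^7n)$. By unimodality, $g\le\hat g\le(\theta+O(\log^7n))/\beta$ for $|\ell|\ge x$ at that time. From a point with $|\ell|>x+\Delta$ at a later low time, run the walk back to a low time at which it is within $\Delta$ of $\pm x$, or to the first low time. Going backwards between consecutive low times, $x$ decreases, except during one round, so the walk stays outside $[-x,x]$. Removed mass only lowers $g$. Thus $g\le2\theta/\beta$ for $|\ell|\ge x-\Delta$ at every low time. At the last one, this range contains every level.
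\end{proof}

\subsection{Equalizing levels}

Suppose now that $s=\Omega(n)$ and that the matrix is good. Call a row \emph{safe} for a sign if its slack $j$ lies in $[\log^2n,n^{0.6}]$ and both conclusions of Proposition~\ref{prop:one} hold with $\eta=\gamma$. Placing such a vertex preserves $\Psi\le3$ and makes all its edge entries nonzero. Among the rows of slack $j$ in this range, a proportion $e^{-\Omega(j)}$ is unsafe.

An unplaced vertex is \emph{tame} if the conditional law of its row has density $n^{O(1)}$ with respect to the uniform law. Whp every tame vertex has level $O(\sqrt n\log n)$, and is safe whenever its slack is in the range above. By \eqref{eq:mass}, drawing from a tame pool leaves it tame. Whp tameness also survives exposing each vertex's level a bounded number of times, since a level of conditional probability below $n^{-4}$ is unlikely to occur.

The next lemma disposes of the few vertices that are left when a pool is emptied.

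\begin{lemma}\label{lem:equal}
Let $Y$ be a set of $k\le\rho$ tame vertices, with $k$ even and positive. Suppose the level of each $v\in Y$ is known to be at least $z_v$, where $|z_v|\le\rho=\tilde O(\sqrt n)$, and the mean $\bar z$ of the $z_v$ is positive with $\rho=\tilde O(\bar z)$. Let $Q$ be a set of $r$ other unplaced vertices, where
\[r\ge n^{0.4},\qquad\rho^3\le r^2n^{-0.05},\qquad r\le\rho^2n^{-0.05},\]
and suppose that no edge within $Y\cup Q$ has been examined. Then $Q$ can be split into $Q'$ and $Q''$, independently of the present rows, so that whp the following holds. If next all but $O(\rho)$ vertices of $Q'$ are placed, without examining their edges to $Y$ and ending with $x=O(L)$, then $Y$ can be placed safely with alternating signs.

Up to a negligible error in total variation, the neighbourhoods in $Y$ of the unplaced vertices of $Q$ are independent, are identically distributed within each part, have density at most $2$, and have the usual binomial sizes.
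\end{lemma}

\begin{proof}
For $u\in Q$, let $\xi_{uv}\in\{0,1\}$ indicate its edges to $Y$, and choose an independent uniform perfect matching $M_u$ of the set $Y$. Put
\[\Lambda_u=\prod_{vw\in M_u}\bigl(1+\kappa(z_w-z_v)(\xi_{uv}-\xi_{uw})\bigr),\qquad\kappa=\frac{8(k-1)}{kr}.\]
Given $M_u$ and all the sums $\xi_{uv}+\xi_{uw}$ for $vw\in M_u$, the mean of $\Lambda_u$ is $1$. Since $k\kappa^2\rho^2=O(n^{-0.05})$, Hoeffding's inequality gives $0<\Lambda_u\le2$ except with probability $\exp(-n^{0.04})$. We neglect this event, and put $u$ in $Q'$ with probability $\Lambda_u/2$. The split is then given by fair coins, and $(M_u,\xi_u)$ has density $\Lambda_u$ in $Q'$ and $2-\Lambda_u$ in $Q''$. This proves the last assertion.

For $u\in Q'$, averaging over the partner of $v$ gives
\[\bE(\xi_{uv}-\tfrac12)=\frac\kappa4\cdot\frac k{k-1}(\bar z-z_v)=\frac2r(\bar z-z_v).\]
The number of placed vertices of $Q'$ is $r/2+O(\sqrt r\log n+\rho)$, and $\rho\le r^{2/3}$. So whp, by the time we reach $v$, its level has changed by $\bar z-z_v+O(\sqrt r\log n)$, including the contribution of earlier vertices of $Y$. The error is $o(\bar z)$, so its slack lies in $[\bar z/2,n^{0.6}]$.

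Condition on the past and on the matchings of the placed vertices. The entries of the row of $v$ in $Q'$ are independent with bias $O(\rho/r)$. The density of the whole row therefore has second moment at most $n^{O(1)}e^{O(\rho^2/r)}$. By the Cauchy--Schwarz inequality, the probability that the row has slack in the stated range and is unsafe is at most $n^{O(1)}\exp(O(\rho^2/r)-\Omega(\bar z))=o(1/n)$.
\end{proof}

\section{Graphs with two distinct eigenvalues}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$. All but a proportion $o(1)$ of the graphs $G$ on $n$ labelled vertices have the following property: if
\[e(\overline G)\le n^2/4-\varepsilon n,\]
then $S(G)$ contains an orthogonal matrix with the SSP, and in particular $q(G)=2$.
\end{theorem}

\begin{proof}
We ignore roundings. Set aside a pool $R_1$ of $n^{0.9}$ vertices, $n^{0.49}$ \emph{candidates} and $\log^2n$ \emph{trial vertices}. The rest form the main pool. Its free profile $g^\circ$ is a multiple of $p_s$, and is $O(1)$-Lipschitz once $s=\Omega(n)$. Each bordering is made so small that nonzero entries stay nonzero.

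\medskip\noindent\emph{Step 1: eigenvectors with large support.}
Choose $\zeta\in(0,0.01]$ with $(2\zeta)^{\alpha_0}\le1/5$, and define $c_0\le\alpha_0$ by $\zeta^{c_0}=0.99$. In this step $c=c_0$. Choose a large constant $C_0$, then a large even constant $s_0$, and then a small $\delta>0$ with $C_0\delta\le\varepsilon/3$.

Draw a clique on $s_0$ vertices with alternating signs, and give it a generic symmetric orthogonal matrix with $a=b$. This matrix is regular. Both $\Psi$ and
\[\Theta_\sigma=\sum_{|X|\le\alpha_0s,\ \nu_\sigma(X)>0}\zeta^{|X|}2^{\nu_\sigma(X)}\qquad(\sigma=\pm)\]
vanish. Continue with alternating signs and slack $C_0$ until $s=\delta n$, as follows.

Suppose the next sign is $-\sigma$. By \eqref{eq:cure} and Lemma~\ref{lem:est}(2), a uniform row of slack $C_0$ at least halves any given term of $\Theta_\sigma$ with probability at least $0.4$. By Markov's inequality, the sum of these terms falls to at most $0.9\Theta_\sigma$ with probability at least $1/9$. We draw from the rows for which this happens and the first conclusion of Proposition~\ref{prop:one} holds with $\eta=\gamma$. They form at least a tenth of their level. At that level $g^\circ=\Omega(n/\sqrt s)$, while $g^\circ-g=O(\sqrt s+\log^4n)$ by the estimates in the proof of Lemma~\ref{lem:sym}. For small $\delta$ the latter is at most $g^\circ/20$. So the draw succeeds, and $g-g^\circ/2$ remains nonnegative everywhere.

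By \eqref{eq:keep}, sets containing the new vertex contribute at most $\zeta\Theta_\sigma$ to the new sum. Sets admitted by the increase in $s$ contribute at most $2^{s+1}(2\zeta)^{\alpha_0s}\le2^{-s}$. Hence, alternately,
\[\Theta_\sigma'\le0.91\,\Theta_\sigma+2^{-s}\qquad\text{and}\qquad\Theta_\sigma'\le1.01\,\Theta_\sigma+2^{-s}.\]
As $s_0$ is large, $\Theta_\sigma\le0.99^s=\zeta^{c_0s}$ throughout. So every eigenvector has more than $c_0s$ nonzero entries, and the matrix stays good. The waste is at most $\varepsilon n/3+O(1)$.

From now on take $c=c_0\delta$; this does not increase $\Psi$. By \eqref{eq:keep}, all later eigenvectors have more than $cn$ nonzero entries. Positive rounds occur only where $g(x)\ge\theta$, so $x=\tilde O(\sqrt n)$ throughout. Thus the matrix stays good as long as $\Psi\le3$.

\medskip\noindent\emph{Step 2: placing most vertices.}
Put $C=(\log\log n)^2$ and $h=C^2$. Apply Lemma~\ref{lem:empty} to $g-g^\circ/\log^9n$, with $\hat g=g^\circ$, $\beta=1/3$ and $\theta=\sqrt n/\log^{10}n$.

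A positive round begins with $C$ positive vertices of slack $C$, drawn so that Proposition~\ref{prop:one} applies with $\eta=\vartheta^{C/4}$. After these, $\Psi=e^{-\Omega(C)}$, and hence $\pi_1=e^{-\Omega(C)}$ by Lemma~\ref{lem:est}(2). We then draw the vertices of a block $B$ in order. For each we require an allowed set $X_v$ as in Proposition~\ref{prop:block}, and the adjacencies to earlier vertices of $B$ prescribed by $\Gamma_h$. We border by $B$, which leaves $\Psi\le3$. In a negative round the signs are exchanged.

All the excluded proportions are $e^{-\Omega(C)}$, and $g^\circ=O(\sqrt n)$, so the excluded mass is $o(\theta)$. Since $2^{|B|}=n^{o(1)}$, each draw has available mass at least $2^{-|B|}\theta/4-|B|\log^2n\ge\log^2n$, and succeeds.

At the moment it is placed, hub $i$ has slack $2-i$, an anchor has slack $h+1$, an attendant has slack $2$, and a link has slack $1$. The $\binom h2$ links cancel the deficit of the hubs, so a round has waste $O(h\log h)$. Its length exceeds $\binom h2$. The waste in this step is therefore $o(n)$. At the end $g\le6\theta+g^\circ/\log^9n$, and $O(n/\log^9n)$ vertices remain in the main pool.

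To \emph{empty} a pool will now mean to apply Lemma~\ref{lem:empty} with $\theta=\log^8n$, each round being one draw from the safe rows of slack $\log^2n$. These draws succeed for any tame pool. The vertices that remain are said to \emph{wait}. Empty the main pool, taking $\beta=1/\log^9n$. This adds $o(n)$ to the waste and leaves mass $\tilde O(1)$ at each level, so $\tilde O(\sqrt n)$ vertices wait.

\medskip\noindent\emph{Step 3: nonzero entries.}
Give each trial vertex in turn a random sign, and place it if its row is safe. Otherwise it waits, and it is still tame. We claim that whp every edge entry is nonzero afterwards.

Suppose that the entry at an edge $e$ is zero before a trial. If its differential on the manifold of regular matrices is nonzero, make it nonzero by a small perturbation, which increases no nullity. Otherwise there is a symmetric matrix $\Omega$ that commutes with $A$, is supported on the nonedges and $e$, and has $\Omega_e\ne0$. Its quadratic form is nonzero on an eigenspace, say on $E_-$. If we border by a positive vertex with vector $y$, then \eqref{eq:exp} gives
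\[2\Omega_eA'_e=\operatorname{tr}\bigl((\Omega\oplus0)A'\bigr)=2t^2y^T\Omega y+o(t^2).\]
So it suffices that the form be nonzero on $Z(X_u)$.

Reveal a random set of slack between $\log^2n$ and $n^{0.6}$ one element at a time, and let $X$ be the part revealed. A nonzero quadratic form on $Z(X)$ vanishes on at most two hyperplanes. If two further elements $w,w'$ cut out the same hyperplane, then $(f_X,f_w,f_{w'})$ is dependent. By Lemma~\ref{lem:est}(1), whp this happens at no stage for any pair. The form therefore remains nonzero with probability at least
\[\prod_{i<0.51s}\Bigl(1-\frac2{s-i}\Bigr)-o(1)>0.23 .\]
The sign is right with probability $1/2$, and the slack is in range with probability $1/2-o(1)$. So each trial makes the entry at $e$ nonzero with probability at least $1/20$, and a union bound proves the claim. All later vertices will be placed safely, so no zero edge entry appears again.

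\medskip\noindent\emph{Step 4: the remaining vertices.}
Expose the levels of the candidates. Those of level at least $\sqrt n$ become \emph{donors}, and the others wait. Whp there are $\Omega(n^{0.49})$ donors, and their levels stay above $\sqrt n/2$ during the remaining $O(n^{0.9})$ steps.

Put $r_i=n^{0.9^i}$ for $0\le i\le6$. Stage $i$, for $1\le i\le6$, uses a tame pool $R_i$ of size $(1+o(1))r_i$. Its profile is symmetric, unimodal and $O(1)$-Lipschitz. Its levels are sums of a term of size at most $\sqrt{r_{i-1}}$ and $O(r_{i-1})$ fair steps. The pool $R_1$ has these properties.

At the start of stage $i\le5$, move each vertex of $R_i$ independently to $R_{i+1}$ with probability
\[\phi\cdot\max\{0,\,1-|\ell|/\sqrt{r_i}\},\]
where $\ell$ is its level, and expose only the outcome. By unimodality, the mass in $|\ell|\le\sqrt{r_i}/2$ is $\Omega(r_i^{3/2}r_{i-1}^{-1/2})$, which is much larger than $r_{i+1}$. So some $\phi\le1/2$ gives expected size $r_{i+1}$. An $O(1)$-Lipschitz profile of mass $O(r_i)$ has height $O(\sqrt{r_i})$, so $R_{i+1}$ has the required properties.

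Let $Q$ be the rest of $R_i$, with $Q=R_6$ in stage $6$. Its profile is symmetric and $O(1)$-Lipschitz, and lies within constant factors of that of $R_i$. Hence $Q$, or a random half of $Q$, can be emptied with $\beta$ constant. The number of vertices left waiting, and the absolute values of their levels at the end of the stage, are at most some $\rho_i=\sqrt{r_{i-1}}\,(\log n)^{O(1)}$.

In stage $1$ we simply empty $Q$. At this point $W\le\varepsilon n/3+o(n)$ and $x=O(L)$. The $O(n^{0.81})$ unplaced vertices span half of their possible edges, up to $o(n)$. So \eqref{eq:waste} gives
\[e(\overline G)=\frac{n^2}4-W-\sum_{v\notin U}\ell(v)+o(n).\]
The donors contribute $o(n)$ to the sum. So does $R_2$ whp, since its levels are independent and symmetric. Expose the levels of the waiting vertices, and abandon the construction if their sum is less than $\varepsilon n/2$. Whp this does not happen when $e(\overline G)\le n^2/4-\varepsilon n$.

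In each of stages $2,\dots,6$ we split $Q$ by Lemma~\ref{lem:equal}, empty $Q'$, place $Y$, and empty $Q''$. By the last assertion of that lemma, $Q''$ is still a tame pool whose profile has evolved freely. The set $Y$ is chosen as follows.
\begin{itemize}
\item In stage $2$, $Y$ consists of the waiting vertices, with one donor if needed for parity. The $z_v$ are their levels, and $\rho=\sqrt n(\log n)^{O(1)}$. Since $\sum z_v\ge\varepsilon n/2$, we have $\rho=\tilde O(\bar z)$.
\item In stage $i\ge3$, $Y$ consists of the waiting vertices, with $z_v=-\rho_{i-1}$, and equally many donors, with $z_v=\rho=3\rho_{i-1}$. Thus $\bar z=\rho/3$. (If no vertex waits, we just empty $Q$.)
\end{itemize}
Up to logarithmic factors $\rho^2$ is $r_{i-2}\ge n^{0.65}$ and $|Q|$ is $r_{i-2}^{0.81}$, so the inequalities of Lemma~\ref{lem:equal} hold. Only $\tilde O(n^{0.45})$ donors are used.

Finally, form $Y$ in the same way from the vertices waiting after stage $6$, and let $Q$ consist of the remaining donors. Now $\rho=n^{0.295\ldots}$ and $|Q|=\Theta(n^{0.49})$, so Lemma~\ref{lem:equal} applies once more. Donors are safe whp for either sign. We place $Q'$, then $Y$, then $Q''$, with alternating signs.

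Every vertex has now been placed. The resulting orthogonal matrix is regular and has no zero edge entry, so it lies in $S(G)$ and has the SSP.
\end{proof}

\begin{corollary}\label{cor:main}
Let $n\to\infty$.
\begin{enumerate}
\item The proportion of graphs of order $n$ that allow two distinct eigenvalues with the SSP tends to $\Phi(1/\sqrt2)=0.7602\ldots$. In particular, for large $n$ more than $76\%$ of all graphs have $q(G)=2$.
\item Almost every graph satisfies $q(G)=2$ or $q(\overline G)=2$. For large $n$, more than $52\%$ satisfy both.
\item For fixed real $t$, the random graph with edge probability $\frac12+\frac tn$ allows two distinct eigenvalues with the SSP with probability tending to $\Phi\bigl((1+2t)/\sqrt2\bigr)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The law in (3) has a density with bounded second moment with respect to the uniform law. So the exceptional graphs of Theorem~\ref{thm:main} still have probability $o(1)$. Also, $e(\overline G)$ is asymptotically normal with mean $n^2/4-(1+2t)n/4+O(1)$ and variance $(1+o(1))n^2/8$. Now \eqref{eq:count} gives the upper bound in (3), and Theorem~\ref{thm:main} with $\varepsilon\to0$ gives the lower bound. The case $t=0$ is (1).

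One of $G$ and $\overline G$ always has at most $n^2/4-n/4$ nonedges, so the first claim of (2) follows with $\varepsilon=1/4$. The second follows from (1), as $2\Phi(1/\sqrt2)-1>0.52$.
\end{proof}

\section{Limitations}\label{sec:limits}

The constant $\Phi(1/\sqrt2)$ is exact for matrices with the SSP, but for $q(G)=2$ it is only a lower bound. Graphs that violate \eqref{eq:count} can have $q(G)=2$, as hypercubes show \cite{Ahmadi}. We have not proved that such graphs are rare. If they are, then the proportion of graphs with $q(G)=2$ also tends to $\Phi(1/\sqrt2)$. Our argument also leaves undecided the graphs with $e(\overline G)=n^2/4-o(n)$, and it gives no useful estimate of how large $n$ must be.

\end{document}
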